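\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{crrr}{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\spi}{\mathfrak s}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\hfm}{\mathbf{HF}^-}
\newcommand{\hfl}{\widehat{HFL}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\sgn}{sgn}

\title{Floer homology of surgeries on two-bridge and alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the full link Floer complex of a non-split alternating link with two components, and the Floer homology of all its integer surgeries, are determined by the Alexander polynomial, the signature, the linking number and the knot Floer complexes of the components. For two-bridge links this answers a question of Y.~Liu. With arbitrarily many components the statement is false, but it persists for the link Floer complex when the sublinks are thin.
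\end{abstract}

\maketitle

\section{Introduction}

Rasmussen \cite{Ras} showed that the Heegaard Floer homology of an integer surgery on a two-bridge knot depends only on the Alexander polynomial and the signature. It consists of the homology for the $(2,2n+1)$ torus knot with that signature, together with a summand $Q$ which is read off from the Alexander polynomial. Ozsv\'ath and Szab\'o \cite{OS1} extended this to alternating knots, and Petkova \cite{Pet} described the Floer complex of every thin knot. By \cite{MO1}, the thin knots include the quasi-alternating ones.

Less is known about links. For an alternating link with two components, Ozsv\'ath and Szab\'o \cite[Section 12]{OS4} determined the filtered complex $\widehat{CFL}$, and Cavallo \cite{Cav} treats a collapsed version of the full complex for thin links. The surgery formula of Manolescu and Ozsv\'ath \cite{MO2} needs more than either of these. Its input has been worked out for two-component L-space links \cite{Liu2,CZZ,SZ}. For two-bridge links, Y.~Liu \cite{Liu1} gave an algorithm and computed the family $b(4n,2n+1)$. He asked whether the filtered homotopy type of $CFL^-$ is determined by the Alexander polynomial, the signature and the linking number.

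We show that it is, and that Rasmussen's theorem holds for all two-bridge links, with double twist links in the role of the torus knots. We work over $\F=\Z/2$. We write $\CFL(L)$ for the full link Floer complex, and $\hfm$ for the completed minus version of Floer homology, a module over $\F[[W]]$. Let $P_L$ be the polynomial whose coefficients are the absolute values of those of $\prod_i(t_i^{1/2}-t_i^{-1/2})\Delta_L$.

\begin{tm}\label{tm:1}
Let $L$ be an oriented two-bridge link with two components, and let $T$ be the double twist link of Proposition~\ref{prop:T} with the same signature and linking number. Then
\[
P_L-P_T=(t_1+2+t_1^{-1})(t_2+2+t_2^{-1})\sum_s q_st^s
\]
for integers $q_s\ge0$, and $\CFL(L)\simeq\CFL(T)\oplus\bigoplus_s\Box_s^{\,q_s}$, where $\Box_s$ is the Koszul complex centered in Alexander grading $s$. For every integer framing $\Lambda$ and every $\mathrm{Spin}^c$ structure $\spi$,
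\[
\hfm(S^3_\Lambda(L),\spi)\cong Q\oplus\hfm(S^3_\Lambda(T),\spi),\qquad Q=\bigoplus_{s\in\spi}\F^{q_s}.
\]
Each summand $\F^{q_s}$ lies in a single grading and is killed by $W$.
\end{tm}

\begin{crrr}\label{cor:1}
If $\det\Lambda\ne0$, then $d(S^3_\Lambda(L),\spi)=d(S^3_\Lambda(T),\spi)$.
\end{crrr}

The components of a two-bridge link are unknots, while those of an alternating link need not even be thin. Their Floer complexes turn out to be the only further information required.

\begin{tm}\label{tm:2}
Let $L=L_1\cup L_2$ be a non-split alternating link, or more generally a quasi-alternating one. Then $\CFL(L)$ and the graded modules $\hfm(S^3_\Lambda(L),\spi)$, for all integer framings $\Lambda$, are determined by $\Delta_L$, the signature $\sigma$, the linking number $\ell$, and the complexes $\CFK(L_1)$ and $\CFK(L_2)$.
\end{tm}

We also get a closed formula for the $H$-function, which records the $d$-invariants of large surgeries. Write $H_i$ for the $H$-function of $L_i$ and $|s|=s_1+s_2$.

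\begin{crrr}\label{cor:2}
For $L$ as in Theorem~\ref{tm:2},
\[
H_L(s)=\max_{i=1,2}\Big\{H_i\big(s_i-\tfrac\ell2\big),\ H_i\big(-s_i-\tfrac\ell2\big)-|s|,\ \Big\lceil\frac{1-\sigma-2|s|}{4}\Big\rceil\Big\}.
\]
\end{crrr}

One would like to remove the restriction on the number of components. This is possible for the link Floer complex under a hypothesis on sublinks, and impossible in general.

\begin{tm}\label{tm:3}
Suppose that every sublink of $L$ with at least two components, including $L$, is thin. Then $\CFL(L)$ is determined by the linking numbers, the knot Floer complexes of the components, and the Alexander polynomials and $\delta$-gradings of these sublinks.

On the other hand, there are non-split alternating links $L$ and $L'$ with unknotted components and vanishing linking numbers such that corresponding sublinks have the same signature and, up to sign, the same Alexander polynomial, but $\CFL(L)\not\simeq\CFL(L')$.
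\end{tm}

Here is the plan of the argument. Section 2 constructs the links $T$. In section 3 we regard the complex of a thin link as a module over an exterior algebra, and study what is lost when a variable is inverted. The algebra is a form of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}, which we prove directly using local cohomology; for thin knots the exterior algebra is used in \cite{Wel}. Inverting a variable deletes a component. In section 4 we glue equivalences between the components to an equivalence between the links, and we compute the homology when the components are unknots. The equivalences to be glued can be prescribed, and in section 5 this lets us match the maps in the surgery formula without knowing what they are. Section 6 is about links with more components.

\section{Two-bridge links}

Links are oriented and their components are ordered. We normalize the signature so that the positive Hopf link has $\sigma=-1$. Suppose $L$ has two components and linking number $\ell$. If $\det L\neq0$ then $\sigma$ is odd. Reversing one component changes the signature to
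\[
\bs=\sigma+2\ell
\]
by \cite{Mur}. Every pair of odd integers $(\sigma,\bs)$ occurs:

\begin{prop}\label{prop:T}
For each odd $\sigma$ and each integer $\ell$ there is a two-bridge link $T(\sigma,\ell)$ with signature $\sigma$, linking number $\ell$, and determinant
\[
D(\sigma,\ell)=\begin{cases}|\sigma\bs|+1&\text{if }\sigma\bs<0,\\ (|\sigma|+2)(|\bs|+2)-1&\text{if }\sigma\bs>0.\end{cases}
\]
\end{prop}

\begin{proof}
Put $\epsilon=\sgn\sigma+\sgn\bs$, $a=-\sigma-\epsilon$ and $b=-\bs-\epsilon$. Let $T$ be the pretzel link with columns $a-1$, $b-1$, $1$. This is the two-bridge link with two twist regions of lengths $|a|$ and $|b|$, and it has two components. Choose the handedness so that the pretzel surface has Goeritz form
$G=\left(\begin{smallmatrix}a&-1\\-1&b\end{smallmatrix}\right)$.
The signature of $G$ is $-\epsilon$, and $|\det G|=|ab-1|=D(\sigma,\ell)$.

For either relative orientation, the strands run parallel in the third column and in exactly one of the first two. By the Gordon--Litherland formula \cite{GL}, the two signatures are $-\epsilon-a=\sigma$ and $-\epsilon-b=\bs$. The orientation with signature $\sigma$ therefore has linking number $\ell$.
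\end{proof}

For a link with $n$ components, $\hfl(L)$ has a Maslov grading $\gr_w$ and an Alexander grading $A$ with values in
$\HH=\prod_i\big(\Z+\frac12\mathrm{lk}(L_i,L-L_i)\big)$.
Put $|A|=\sum A_i$ and $\delta=\gr_w-|A|$. The link is \emph{thin} if $\hfl(L)$ lies in a single $\delta$-grading, which we call its \emph{level}. Non-split alternating links and quasi-alternating links are thin of level $(\sigma-n+1)/2$ \cite{OS4,MO1}. If $L$ is thin and $n\ge2$, the Euler characteristic formula of \cite{OS4} gives $\sum_s\dim\hfl(L,s)\,t^s=P_L$. In particular, a thin link with two components has total rank $2\det L$.

\section{The complex $\CFL(L)$}

Let $\X=\{U_1,V_1,\dots,U_n,V_n\}$, $R=\F[\X]$ and $W_i=U_iV_i$. We refer to the sets $\{U_i,V_i\}$ as \emph{pairs}. The variable $V_i$ raises $A_i$ by one, $U_i$ lowers it by one, and both have $\delta=-1$. By a \emph{complex} we mean a finitely generated free module graded by $(A,\delta)$, with a differential of degree $(0,-1)$. The word \emph{degree}, and subscripts on homology, refer to $\delta$. An \emph{equivalence} is a homotopy equivalence preserving all gradings. We write $D(s)$ for the part of a complex $D$ in Alexander grading $s$.

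By cancelling units, any complex is equivalent to a minimal one. For $C=\CFL(L)$, the generators of the minimal complex form a basis of $\hfl(L)$. In a nonzero minimal complex the generators of top degree form a module over an exterior algebra, as in section 3.3, and its socle survives to homology. Hence acyclic complexes are contractible, and quasi-isomorphisms are homotopy equivalences. The same holds over the other polynomial rings used below.

\subsection{Deleting components}

Call $S\subset\X$ \emph{admissible} if it contains no pair, and let $J=J(S)$ be the set of indices of the pairs which it misses. Let $L_J$ be the corresponding sublink, and $R_J=\F[U_j,V_j:j\in J]$. The quotient $C_S=C/(x-1:x\in S)$ is a complex over $R_J[W_i:i\notin J]$. It is graded by the $A_j$ with $j\in J$ and by
\[
\delta_S=\delta+\sum_{V_i\in S}A_i-\sum_{U_i\in S}A_i .
\]
It carries the same information as the localization $C[S^{-1}]\cong C_S\otimes\F[x^{\pm1}:x\in S]$, and we pass freely between the two. We use two standard facts \cite{OS4,MO2}; for the gradings see \cite[Lemma 6.4]{Zem1}.

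\begin{itemize}
\item[(C1)] The actions of $W_1,\dots,W_n$ on $C$ are homotopic. We write $W$ for $W_1$.
\item[(C2)] If $j\in J$, then $C_S\simeq\CFL(L_J)\otimes\Kos$, where $\Kos$ is the Koszul complex on the elements $W_i+W_j$, $i\notin J$. If $J=\emptyset$, then $C_S$ is equivalent to the Koszul complex on $W_i+W_1$, $i\ne1$. These statements hold up to grading shifts which depend only on $S$ and the linking numbers.
\end{itemize}

The shifts for $n=2$ are as follows, where $\{i,j\}=\{1,2\}$. Setting $V_i=1$ preserves $\gr_w$ and lowers $A_j$ by $\ell/2$. Setting $U_i=1$ preserves $\gr_z=\gr_w-2|A|$ and raises $A_j$ by $\ell/2$. The homology of $C_{\{V_1,V_2\}}$ is $\F[W]$, with generator in $\gr_w=0$.

A Koszul complex on $m$ of the elements $W_i+W_j$ has generators in degrees $0,-1,\dots,-m$. Its $m$ contractions $\theta_i$ are commuting chain maps of degree $1$ and square zero. The homology of its endomorphism complex is free over the quotient ring, with basis the products $\theta_I=\prod_{i\in I}\theta_i$. Thus, in Alexander grading zero,
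\begin{equation}\label{eq:end}
H_*\big(\Hom(C,C)[\X^{-1}]\big)=\bigoplus_{I\subset\{1,\dots,n-1\}}\F[W^{\pm1}]\,\theta_I .
\end{equation}

\subsection{A resolution}

For $N\subset\X$, let $I_N$ be the quotient of $R[\X^{-1}]$ spanned by the monomials in which every $x\in N$ has negative exponent. The tensor product over $x\in\X$ of the resolutions $\F[x]\to\F[x^{\pm1}]\to\F[x^{\pm1}]/\F[x]$ is a resolution of $R$ by the modules $I_N$. Its maps are the projections $I_N\to I_{N\cup\{x\}}$.

For a complex $D$, let $\Gamma_N(D)$ be $D\otimes I_N$ with degrees lowered by $|N|$. Then $D$ is quasi-isomorphic to the total complex $\bigoplus_N\Gamma_N(D)$. A \emph{family} will mean a nonempty collection $\U$ of subsets of $\X$ which is closed under taking subsets. It determines a quotient complex
\[
G_\U(D)=\bigoplus_{N\in\U}\Gamma_N(D),
\]
and there are restriction maps to smaller families. Let $\PP(N)$ be the family of all subsets of $N$, and $\PP'(N)$ that of its proper subsets. Then $G_{\PP(N)}(D)$ is quasi-isomorphic to $D[(\X-N)^{-1}]$. We put $D^\circ=G_{\PP'(\X)}(D)$, so there is an exact sequence
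\begin{equation}\label{eq:les}
H_k(\Gamma_\X(D))\to H_k(D)\to H_k(D^\circ)\to H_{k-1}(\Gamma_\X(D)).
\end{equation}

\begin{lem}\label{lem:glue}
Suppose $\PP'(N)\subset\U$ and $N\notin\U$. If classes in $H_k(G_\U)$ and $H_k(G_{\PP(N)})$ have the same restriction to $\PP'(N)$, then both are restrictions of one class in $H_k(G_{\U\cup\{N\}})$.
\end{lem}

\begin{proof}
Use the exact sequence $0\to G_{\U\cup\{N\}}\to G_\U\oplus G_{\PP(N)}\to G_{\PP'(N)}\to0$.
\end{proof}

\begin{lem}\label{lem:acyclic}
Suppose the $W_i$ act homotopically on $D$. If $N$ is nonempty and misses a pair, then $\Gamma_N(D)$ is acyclic.
\end{lem}

\begin{proof}
One of the $W_i$ is invertible on $I_N$ and another is locally nilpotent. The two agree on the homology of $\Gamma_N(D)$.
\end{proof}

A map of complexes is a \emph{local equivalence} if it becomes an equivalence whenever a single variable is inverted. Every $I_N$ with $N\ne\X$ is a module over some $R[x^{-1}]$. So a local equivalence $D\to D'$ induces an isomorphism $H_*(D^\circ)\cong H_*(D'^\circ)$.

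\subsection{Linear complexes}

A complex is \emph{linear} of level $\delta_0$ if it has the form $D=R\otimes\mathbf D$ with $\mathbf D$ in degree $\delta_0$. The minimal complex of a thin link is linear. The differential of a linear complex is $\sum_x x\otimes\partial_x$, and $\partial^2=0$ says that $\mathbf D$ is a module over the exterior algebra $\Omega$ on the $\partial_x$. Chain maps of degree zero between linear complexes of the same level are the same as $\Omega$-module maps.

Let $\omega=\prod_x\partial_x$. We call $D$ \emph{reduced} if $\omega\mathbf D=0$. At the other extreme, the free module $\Omega$ gives the Koszul complex on $\X$, which we call a \emph{box}. Its homology is a single $\F$, spanned by $\omega$, and it becomes contractible when any variable is inverted. We denote by $\Box_s$ the box whose homology is in Alexander grading $s$. Its generators have Poincar\'e polynomial $t^s\prod_i(t_i+2+t_i^{-1})$.

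\begin{lem}\label{lem:linear}
Let $D$ be linear of level $\delta_0$.
\begin{enumerate}
\item $D=M\oplus K$, where $M$ is reduced and $K$ is a sum of boxes.
\item The map $H_k(D)\to H_k(D^\circ)$ is onto for $k\le\delta_0$. If $D$ is reduced, it is an isomorphism for these $k$.
\item A local equivalence between reduced complexes of the same level is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v$ is homogeneous and $\omega v\neq0$, then $\Omega v$ is free. It is a graded summand because $\Omega$ is self-injective. Now use induction on the rank.

(2) The monomials of $I_\X$ have degree at least $2n$, so $\Gamma_\X(D)$ lies in degrees $\ge\delta_0$. By \eqref{eq:les}, it remains to identify the map $H_{\delta_0}(\Gamma_\X(D))\to H_{\delta_0}(D)$. Its source is $\mathbf D/\sum_x\partial_x\mathbf D$, its target is the socle $\bigcap_x\ker\partial_x$, and it is natural in $\mathbf D$. For a box it is an isomorphism, since $D^\circ$ is then acyclic; so it sends $1$ to $\omega$. By naturality it is multiplication by $\omega$ in general, and this vanishes when $D$ is reduced.

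(3) First, a reduced complex which is contractible after inverting each variable is zero, since its socle vanishes by (2). A local self-equivalence of a reduced complex is therefore invertible. Indeed, Fitting's lemma splits the complex into a summand on which the map is invertible and one on which it is nilpotent, and the second summand is contractible after inverting each variable.

Now let $f\colon M\to M'$ be a local equivalence. Composition with $f$ is a local equivalence $\Hom(M',M)\to\Hom(M',M')$ of linear complexes of level zero. By (2), there is a chain map $g\colon M'\to M$ such that $fg$ and the identity have the same image in $H_0(\Hom(M',M')^\circ)$. Then $fg$ is homotopic to the identity after inverting any variable, so $g$ is a local equivalence. Hence $fg$ and $gf$ are both invertible.
\end{proof}

For a thin link we replace $C$ by its minimal complex and fix a splitting $C=M\oplus K$ as in (1). We call $M$ the \emph{reduced part}. The Alexander polynomial and $M$ determine $K$, because
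\begin{equation}\label{eq:P}
P_L=P_M+\prod_i(t_i+2+t_i^{-1})\sum_sq_st^s,
\end{equation}
where $P_M$ is the Poincar\'e polynomial of the generators of $M$ and $q_s$ is the multiplicity of $\Box_s$.

\section{Computing the homology}

The main result of this section says that the reduced part of a thin two-component link does not see the Alexander polynomial.

\begin{thrm}\label{thrm:reduced}
Let $L$ and $L'$ be thin two-component links with the same level and linking number, and suppose $\CFK(L_i)\simeq\CFK(L'_i)$ for $i=1,2$. Then their reduced parts are isomorphic. Moreover, given any four equivalences $\phi_x\colon C[x^{-1}]\to C'[x^{-1}]$, $x\in\X$, there is an isomorphism $M\to M'$ whose localizations are homotopic to the $\phi_x$.
\end{thrm}

The last sentence makes sense because $M[x^{-1}]\simeq C[x^{-1}]$. Together with \eqref{eq:P}, the theorem proves the assertion about $\CFL(L)$ in Theorem~\ref{tm:2}.

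\subsection{Gluing equivalences}

We allow any $n$ in the next lemma, since it is needed again in section 6. Let $L$ and $L'$ have the same linking numbers, and put $E=\Hom_R(C,C')$. In all complexes built from $E$ we keep only Alexander grading zero. Let $\U_0$ be the family of those $N$ which either miss a pair or contain no pair. The sets outside $\U_0$ are the complements of the admissible sets $S$ with $J(S)\ne\emptyset$.

\begin{lem}\label{lem:vanish}
Let $S$ be admissible, $N=\X-S$ and $J=J(S)$.
\begin{enumerate}
\item If $J=\emptyset$, then $H_k(\Gamma_N(E))=0$ for $k\le0$.
\item If $L_J$ and $L'_J$ are thin of the same level, then $H_k(\Gamma_N(E))=0$ for $k<0$.
\item For every family $\U\subset\U_0$, restriction is an isomorphism $H_0(G_\U(E))\to H_0(E[\X^{-1}])$.
\end{enumerate}
\end{lem}

\begin{proof}
In Alexander grading zero we may set the variables of $S$ equal to $1$ and use the grading $\delta_S$. This identifies $E\otimes I_N$ with a summand of $\Hom(C_S,C'_S)\otimes I$. Here $I$ is spanned by the monomials in $U_j,V_j$ $(j\in J)$ and $W_i$ $(i\notin J)$ with all exponents negative. These monomials have degree at least $2n$.

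Put $m=n-|J|$, so that $|N|=2n-m$. Replace $C_S$ and $C'_S$ by the models of (C2), with $\CFL(L_J)$ and $\CFL(L'_J)$ minimal. In case (2) the generators of the Hom complex have degree at least $-m$. So $\Gamma_N(E)$ is now supported in degrees at least $2n-(2n-m)-m=0$. In case (1) we have $m=n$ and the generators have degree at least $-(n-1)$, so the bound improves to $1$.

For (3), the kernel of the restriction is filtered by the complexes $\Gamma_N(E)$ with $\emptyset\ne N\in\U$. By (1) and Lemma~\ref{lem:acyclic}, these have no homology in degrees $0$ and $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:reduced}]
Equivalences $\phi_x$ exist by (C2), so it is enough to prove the last sentence. Since $C[\X^{-1}]\simeq C'[\X^{-1}]$ and $n=2$, formula \eqref{eq:end} gives $H_0(E[\X^{-1}])=\F$. Let $\alpha$ be the nonzero element of $H_0(G_{\U_0}(E))\cong\F$.

The proper subsets of $\X$ outside $\U_0$ are the four sets $N=\X-\{x\}$, and for each of them $\PP'(N)\subset\U_0$. The map $\phi_x$ defines a class in $H_0(G_{\PP(N)}(E))$. This class is nonzero in $H_0(E[\X^{-1}])$, so by Lemma~\ref{lem:vanish}(3) it agrees with $\alpha$ on $\PP'(N)$. Four applications of Lemma~\ref{lem:glue} produce a class in $H_0(E^\circ)$ which restricts to each $\phi_x$.

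The complex $E$ is linear of level zero. By Lemma~\ref{lem:linear}(2), our class comes from a chain map $C\to C'$. Its component $M\to M'$ has the required localizations, and it is an isomorphism by Lemma~\ref{lem:linear}(3).
\end{proof}

\subsection{The $H$-function}

Recall that $-2H_L(s)$ is the largest $\gr_w$-grading of an element of $H_*(C(s))$ which is not $W$-torsion. For a knot, $H(-t)=H(t)+t$.

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Fix $s$ and work in that Alexander grading. For $k\equiv|s|\bmod2$, let $\gamma$ generate $H_k(C[\X^{-1}])\cong\F$. We must decide when $\gamma$ lifts to $C$. By Lemma~\ref{lem:linear}(2), it does so exactly when it lifts to $C^\circ$ and $k\le(\sigma-1)/2$.

We claim that $\gamma$ lifts to $C^\circ$ as soon as it lifts to each $C[x^{-1}]$. Let $N$ consist of one variable from each pair, and put $S=\X-N$. The homology of $C[S^{-1}]$ is a copy of $\F[W]$ inside $H_*(C[\X^{-1}])=\F[W^{\pm1}]$, and it contains $\gamma$. By Lemma~\ref{lem:acyclic}, the homology of $\Gamma_N(C)$ is the quotient of these two modules, lowered by one degree. It therefore lies in degrees greater than $k$. As in Lemma~\ref{lem:vanish}(3), we get $H_k(G_\U(C))=\F$ for every family $\U\subset\U_0$. The four lifts now glue by Lemma~\ref{lem:glue}, which proves the claim.

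Let $\{i,j\}=\{1,2\}$. By (C2), $\gamma$ lifts to $C[V_j^{-1}]$ if and only if $k+|s|\le-2H_i(s_i-\ell/2)$. It lifts to $C[U_j^{-1}]$ if and only if $k-|s|\le-2H_i(-s_i-\ell/2)$. Since $-2H_L(s)=k+|s|$ for the largest permitted $k$, the formula follows.
\end{proof}

\subsection{Unknotted components}

Let $L$ be thin of level $\delta_0$, with two unknotted components. Put $\sigma=2\delta_0+1$, which is the signature if $L$ is alternating, and $\bs=\sigma+2\ell$. Write $\langle a,b\rangle$ for the cyclic $\F[W]$-module with one basis element in each of the degrees $a,a+2,\dots$ not exceeding $b$. It is zero if $b<a$.

\begin{prop}\label{prop:homology}
Put $u=|s_1+s_2|$ and $v=|s_1-s_2|$. Then
\begin{align*}
H_*(M(s))\cong{}&\F[W]\oplus\langle\max(u,v-\ell),\delta_0\rangle\\
&\oplus\langle u+1,\min(-\ell-v-1,\delta_0)\rangle\oplus\langle v-\ell+1,\min(-u-1,\delta_0)\rangle .
\end{align*}
The generator of $\F[W]$ has the largest degree $k\equiv u\bmod 2$ with $k\le\min(-u,-\ell-v,\delta_0)$.
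\end{prop}

To get $H_*(C(s))$, one adds $\F^{q_s}$ in degree $\delta_0$. By \cite[Theorem 12.1]{MO2}, these modules give the Floer homology of large surgeries on $L$.

\begin{proof}
By Lemma~\ref{lem:linear}(2), $H_*(M)$ is the part of $H_*(C^\circ)$ in degrees $\le\delta_0$. The complex $C^\circ$ is quasi-isomorphic to the \v Cech complex $\bigoplus_{\emptyset\ne S\subset\X}C[S^{-1}]$, in which the $S$ term is lowered by $|S|-1$. Indeed, both map quasi-isomorphically to the \v Cech complex of $\bigoplus_{N\ne\X}\Gamma_N(C)$.

Put $p=s_1+s_2$ and $r=s_1-s_2$. In Alexander grading $s$, each $H_*(C[S^{-1}])$ injects into $H_*(C[\X^{-1}])$, which has one generator in each degree $e\equiv u\bmod2$. Regard the sets $S$ as the faces of a tetrahedron. If $S$ contains a pair, the generator of degree $e$ is always present. The four admissible edges form a square, and by (C2) the generator is present on them under the following conditions:
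\[
V_1V_2:\ e\le-p,\qquad U_1U_2:\ e\le p,\qquad U_1V_2:\ e\le r-\ell,\qquad V_1U_2:\ e\le-r-\ell .
\]
The first two edges are opposite sides of the square, as are the last two. Because the components are unknots, the generator is present at a vertex exactly when it is present on both adjacent sides.

Let $Z$ be the union of the closed sides on which the condition fails. The $E_2$ term of the \v Cech spectral sequence in degree $e$ is the cohomology of the tetrahedron relative to $Z$. It vanishes except in three cases, in each of which it is $\F$:
\begin{itemize}
\item $Z$ is empty, that is, $e\le\min(-u,-\ell-v)$. The class is in $H^0$.
\item $Z$ is two opposite sides, that is, $u<e\le-\ell-v$ or $v-\ell<e\le-u$. The class is in $H^1$.
\item $Z$ is the whole square, that is, $e>\max(u,v-\ell)$. The class is in $H^2$.
\end{itemize}
A class in $H^j$ has total degree $e-j$. The only possible higher differential goes from $H^0$ to $H^2$, and it vanishes by parity. Multiplication by $W$ is an isomorphism between consecutive terms with the same $Z$.

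Finally, there is no extension problem after truncating at $\delta_0$. The $H^1$ part has the opposite parity to the other two, and the $H^0$ part is a free quotient.
\end{proof}

\begin{prop}\label{prop:rank}
The rank of $M$ is $2D(\sigma,\ell)$.
\end{prop}

\begin{proof}
Let $\rho$ be the rank, and give degree $\delta_0-k$ the weight $y^k$. The Hilbert series of $M$ is $\rho/(1-y)^4$. It differs from that of $H_*(M)$ by $1+y^{-1}$ times the Hilbert series of the module of boundaries. All these series are rational functions with no pole except at $y=1$. So the series of $H_*(M)$ takes the value $\rho/16$ at $y=-1$.

Let $h^j(e)$ be the number of $s$ for which the previous proof gives a class in $H^j$ in degree $e$. The pair $(p,r)$ runs over all integers with $p\equiv e$ and $r\equiv e+\ell\bmod2$. Counting them, we find that $h^j(e)=|(1-e)(1-e-\ell)|$ if exactly $j$ of the two factors are negative, and $h^j(e)=0$ otherwise. In particular $h^0-h^1+h^2=(1-e)(1-e-\ell)$.

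In degree $k\le\delta_0$, the dimension of $H_k(M)$ is $h^0(k)+h^1(k+1)+h^2(k+2)$. The series $\sum_{k\geq0}(a+k)(b+k)y^k$ has the value $ab/2-(a+b)/4$ at $y=-1$. Taking $a=1-\delta_0$ and $b=1-\delta_0-\ell$ gives
\[
\rho/2=(2-\sigma)(2-\bs)-1+8\big(h^1(\delta_0+1)-h^2(\delta_0+1)+h^2(\delta_0+2)\big).
\]
The last term is $0$ if $\sigma$ and $\bs$ are negative, $-2(1-\sigma)(1-\bs)$ if their signs differ, and $4(\sigma+\bs)$ if they are positive. In each case the total is $D(\sigma,\ell)$.
\end{proof}

The link $T=T(\sigma,\ell)$ is thin of level $\delta_0$ and has unknotted components. Its minimal complex has rank $2\det T=2D(\sigma,\ell)$, so it contains no boxes. Theorem~\ref{thrm:reduced} now gives $M\simeq\CFL(T)$. With \eqref{eq:P}, this proves the assertions about $P_L$ and $\CFL(L)$ in Theorem~\ref{tm:1}.

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item The filtered complex $CFL^-(L)$ is obtained from $\CFL(L)$ by setting $V_1=V_2=1$. So the answer to Liu's question is yes.
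\item We used only that $L$ is thin with two unknotted components, and the same will be true in section 5. Theorem~\ref{tm:1} thus holds for all such links, with $T=T(2\delta_0+1,\ell)$.
\item Comparing ranks gives $\det L=D(\sigma,\ell)+8\sum_sq_s$.
\end{enumerate}

\section{Using the surgery formula}

The remaining assertions of Theorems \ref{tm:1} and \ref{tm:2} are contained in the following result.

\begin{thrm}\label{thrm:surgery}
Let $L$ be a thin two-component link whose complex contains $\Box_s$ with multiplicity $q_s$. For every integer framing $\Lambda$ and every $\spi$, there is an isomorphism of graded $\F[[W]]$-modules
\[
\hfm(S^3_\Lambda(L),\spi)\cong\mathcal M\oplus\bigoplus_{s\in\spi}\F^{q_s}.
\]
The module $\mathcal M$ depends only on $\Lambda$, $\spi$, the level, the linking number and the complexes $\CFK(L_i)$. The summand $\F^{q_s}$ lies in one grading, determined by $\Lambda$, $s$ and the level.
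\end{thrm}

Gradings are absolute when $\spi$ is torsion and relative otherwise. Corollary~\ref{cor:1} follows, since the second summand is $W$-torsion.

\subsection{Review of the surgery formula}

We state the formula of \cite[Theorem 1.1]{MO2} for two components, with the maps assembled into module maps as in \cite{Zem1}. Throughout, $\{i,j\}=\{1,2\}$.

Besides $C$, there are complexes $B_j\simeq\CFK(L_j)\otimes\Kos$ over $\F[U_j,V_j,W_i]$, and a complex $B_0\simeq\Kos$ over $\F[W_1,W_2]$. Here $\Kos$ is the Koszul complex on $W_1+W_2$. For $x\in\{U_i,V_i\}$ there are chain maps
\[
d_x\colon C\to B_j,\qquad e_x\colon B_i\to B_0 .
\]
They are linear when $x$ acts on the target as $1$ and the other variable of its pair acts as $W_i$. They induce homotopy equivalences $C/(x-1)\to B_j$ and $B_i/(x-1)\to B_0$, with the grading shifts of section 3.1. For $x\in\{U_1,V_1\}$ and $y\in\{U_2,V_2\}$ there is a homogeneous map $h_{xy}\colon C\to B_0$, linear in the same sense, with
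\[
\partial h_{xy}+h_{xy}\partial=e_yd_x+e_xd_y .
\]
We call any collection of complexes and maps with these properties a \emph{system}.

Let $\Lambda_1,\Lambda_2$ be the rows of the framing matrix. The surgery complex of a system is
\[
X=\prod_{s\in\HH}\Big(C(s)\oplus B_1(s_1-\tfrac\ell2)\oplus B_2(s_2-\tfrac\ell2)\oplus B_0\Big),
\]
with each term completed at $W_1,W_2$. Its differential is the sum of the internal differentials and all the maps $d$, $e$, $h$. A map changes the index $s$ by adding $\Lambda_i$ for each $U_i$ among its subscripts.

The $\mathrm{Spin}^c$ structures on $S^3_\Lambda(L)$ are the cosets $\spi\in\HH/\langle\Lambda_1,\Lambda_2\rangle$. The formula says that, for the system of $L$, the homology of the part of $X$ indexed by $\spi$ is $\hfm(S^3_\Lambda(L),\spi)$. On each term the grading is $\gr_w$, shifted by an amount which depends only on $\Lambda$, $s$ and the type of the term; see \cite[Section 9.3]{MO2} and, for absolute gradings, \cite[Section 10]{Zem2}.

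\subsection{Comparing two systems}

The next lemma adapts the perturbation argument of Liu \cite{Liu1}. It does not assume thinness.

\begin{lem}\label{lem:compare}
Consider two systems with the same $\ell$. Suppose there are equivalences $f\colon C\to C'$ and $g_j\colon B_j\to B'_j$ such that $d'_xf\simeq g_jd_x$ for all $x$, by homogeneous $R$-linear homotopies. Then $H_*(X)\cong H_*(X')$ as graded $\F[[W]]$-modules, in each $\mathrm{Spin}^c$ structure.
\end{lem}

\begin{proof}
Call the given homotopies $k_x$, and choose an equivalence $g_0\colon B_0\to B'_0$. Over $\F[W]=\F[W_1]$, the complexes $B'_0$, $B_i/(x-1)$ and $C/(x-1,y-1)$ are all equivalent to $\F[W]$. Between two such complexes, any two equivalences are homotopic, and any chain map of degree $1$ is null-homotopic.

It follows that there is an $\F[W]$-linear homotopy $l_x$ between $e'_xg_i$ and $g_0e_x$ which factors through $B_i/(x-1)$. The sum
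\[
h'_{xy}f+g_0h_{xy}+e'_yk_x+e'_xk_y+l_yd_x+l_xd_y
\]
is then a chain map, and it factors through a map of degree $1$ on $C/(x-1,y-1)$. Let $m_{xy}$ be an $\F[W]$-linear null-homotopy of it.

All these maps are homogeneous, so they extend to the completions. Define $X\to X'$ as the sum of $f$, $g_1$, $g_2$, $g_0$ and all the maps $k$, $l$, $m$, with the same rule as before for changing the index. The relations above say that this is a chain map, and it preserves the grading and the $\mathrm{Spin}^c$ structure. Filter both sides by the number of deleted components. The associated graded map is given by $f$ and the $g_j$, so it is a quasi-isomorphism. The filtration is finite, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm:surgery}}

Let $L'$ be any thin link with the same level, linking number and component complexes as $L$. Write $C=M\oplus K$ and $C'=M'\oplus K'$. Restricting the maps of $L'$ to $M'$ gives a system, because each $K'/(x-1)$ is contractible. Let $X(M')$ be its surgery complex.

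Choose any equivalences $g_j\colon B_j\to B'_j$. The composites
\[
\phi_x=(d'_x)^{-1}g_jd_x\colon\ C/(x-1)\to C'/(x-1)
\]
preserve gradings, since the shifts depend only on $\ell$. Theorem~\ref{thrm:reduced} provides an isomorphism $f\colon M\to M'$ such that $d'_xf\simeq g_jd_x|_M$ for all four $x$.

Now form the system with first complex $M'\oplus K$, whose maps are those of $L'$ on $M'$ and zero on $K$. The restriction of $d_x$ to $K$ is null-homotopic, so $f\oplus\mathrm{id}_K$ satisfies the hypothesis of Lemma~\ref{lem:compare}. The surgery complex of the new system is $X(M')\oplus\prod_sK(s)$, and $H_*(K(s))=\F^{q_s}$ lies in a single degree. We may use the same $L'$ for all links $L$ with the given data. So the theorem holds with $\mathcal M$ the homology of the part of $X(M')$ indexed by $\spi$. \qed

\medskip
For a two-bridge link we take $L'=T$. Its complex has no boxes, so $\mathcal M=\hfm(S^3_\Lambda(T),\spi)$. This completes the proofs of Theorems \ref{tm:1} and \ref{tm:2}.

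\section{Other links}

We finish by proving the two parts of Theorem~\ref{tm:3}. The hypothesis of the first part holds, for example, for the pretzel links $P(2a,2b,2c)$ with $a,b,c>0$. It also holds for the alternating links obtained from four mutually tangent circles by replacing each tangency with a positive even number of crossings.

\subsection{Links with thin sublinks}

Let $L$ and $L'$ satisfy the hypothesis and have the same data. We construct a local equivalence $C\to C'$. By Lemma~\ref{lem:linear}(3) and \eqref{eq:P}, this will give $C\simeq C'$.

Choose an equivalence $C[\X^{-1}]\to C'[\X^{-1}]$. By Lemma~\ref{lem:vanish}(3), it extends to a class $\alpha\in H_0(G_{\U_0}(E))$. We enlarge the family by the sets $N=\X-S$, in order of increasing $|J(S)|$. For each such $N\ne\X$ we find an \emph{equivalence} $\beta\colon C_S\to C'_S$ which agrees with $\alpha$ on $\PP'(N)$, and we extend $\alpha$ by Lemma~\ref{lem:glue}.

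\medskip
{\bf Case 1: $J=\{j\}$.} Here $\PP'(N)\subset\U_0$, so it suffices to match $\alpha$ in $H_0(E[\X^{-1}])$. By (C2) there is some equivalence $\beta_0\colon C_S\to C'_S$. It differs from $\alpha$ by an automorphism of $C[\X^{-1}]$.

Write $C_S\simeq\CFK(L_j)\otimes\Kos$. The first factor has rank one homology after localization, so the contractions of the second factor give a basis as in \eqref{eq:end}. The automorphism is therefore homotopic to
\[
\mathrm{id}+\sum_{I\ne\emptyset,\ |I|\text{ even}}c_I\,W_j^{|I|/2}\theta_I,\qquad c_I\in\F .
\]
This expression is already defined on $C_S$, and it is invertible there because the sum is nilpotent. Composing it with $\beta_0$ gives $\beta$.

\medskip
{\bf Case 2: $2\le|J|<n$.} By Lemma~\ref{lem:vanish}(2), the restriction of $\alpha$ to $\PP'(N)$ lifts to a chain map $f\colon C_S\to C'_S$. By the earlier steps, $f$ becomes an equivalence when any variable of $R_J$ is inverted.

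Write $C_S\simeq D\otimes\Kos$ and $C'_S\simeq D'\otimes\Kos$, where $D$ and $D'$ are the minimal complexes of $L_J$ and $L'_J$. Let $\iota\colon D\to D\otimes\Kos$ be the inclusion. Let $\pi\colon D'\otimes\Kos\to D'$ be the projection which sends each $W_i$ with $i\notin J$ to the chosen $W_j$. Both are $R_J$-linear quasi-isomorphisms, so $\bar f=\pi f\iota$ is a local equivalence. Its component between the reduced parts is an isomorphism by Lemma~\ref{lem:linear}(3). Since the Alexander polynomials agree, $D$ and $D'$ contain the same boxes. There is thus an isomorphism $\bar g\colon D\to D'$ such that $k=\bar f+\bar g$ is a sum of maps factoring through boxes.

Put $\beta=f+k\otimes\mathrm{id}$. Then $\pi\beta\iota=\bar g$, so $\beta$ is an equivalence. It remains to see that $k\otimes\mathrm{id}$ restricts to zero on $\PP'(N)$. For this it suffices that $\Gamma_{N'}$ of the complex $\Hom(C_S,\Box\otimes\Kos)$ be acyclic for every box $\Box$ over $R_J$ and every proper subset $N'$ of $N$. If $N'$ omits a variable of $R_J$, this holds because the box becomes contractible. Otherwise $N'$ is nonempty and misses a pair, and Lemma~\ref{lem:acyclic} applies.

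\medskip
We have now built a class in $H_0(E^\circ)$ which restricts to an equivalence $C[x^{-1}]\to C'[x^{-1}]$ for each $x$. By Lemma~\ref{lem:linear}(2), it comes from a chain map $C\to C'$, and this is the required local equivalence. \qed

\subsection{A counterexample}

The Kinoshita--Terasaka knot $KT_{2,1}$ and the Conway knot $C_{2,1}$ are mutants, of genus $2$ and $3$ respectively \cite{OS3}. In the diagram of \cite{OS3}, where the mutation is visible, one crossing change in the twist region unknots $KT_{2,1}$. Let $K_0$ be the resulting unknot. Let $O$ be a small crossing circle, with linking number zero, on which $\pm1$ surgery restores the crossing. Put $Y=K_0\cup O$, and let $Y'=K'_0\cup O$ be its mutant. As a mutant of the unknot, $K'_0$ is unknotted.

We claim that $\CFL(Y)\not\simeq\CFL(Y')$. Suppose $f$ were an equivalence, and choose any $g_j$ as in Lemma~\ref{lem:compare}. Since the components are unknots, $d'_xf$ and $g_jd_x$ induce equivalences between two copies of the Koszul complex on $W_1+W_2$. Up to homotopy there is only one such equivalence, so the lemma applies. Taking the framing $(0,\pm1)$, we find that the zero-surgeries on $KT_{2,1}$ and $C_{2,1}$ have the same $\hfm$ in each $\mathrm{Spin}^c$ structure.

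Consider the $\mathrm{Spin}^c$ structure whose first Chern class is four times a generator. It is not torsion, so $\hfm\cong HF^+$ there \cite[Section 2]{MO2}. For $KT_{2,1}$ this group vanishes by the adjunction inequality. For $C_{2,1}$ it is $\widehat{HFK}(C_{2,1},3)$ by \cite[Corollary 4.5]{OS2}, and this is nonzero \cite{OS3}. The claim follows.

Next we add components to make $Y$ alternating. Take a connected diagram of $Y$ in which the mutation is visible, and compare it with an alternating diagram having the same projection. Around each crossing where the two disagree, place a small circle which passes twice over the overstrand and twice under the understrand. The resulting diagram is connected and alternating. Let $L$ be its link, and let $L'$ be the mutant, with all strands of the tangle reversed if orientations require it. The diagram of $L'$ is connected and alternating as well. All components are unknots, and all linking numbers are zero.

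A sublink containing $K_0$ is a mutant of the corresponding sublink of $L'$, and both open strands of the tangle belong to $K_0$. So the multivariable Alexander polynomials agree \cite[Corollary 0.4]{Zib}. The signatures agree too, since mutation changes neither the Goeritz form nor the correction term of \cite{GL}. A sublink not containing $K_0$ is disjoint from the Conway sphere, and mutation at most reverses the part inside it. This changes neither the signature nor, up to sign, the Alexander polynomial.

Finally, suppose there were an equivalence $\CFL(L)\simeq\CFL(L')$. Deleting the added circles by (C2), and composing with $\iota$ and $\pi$ as in Case 2, would give an equivalence $\CFL(Y)\simeq\CFL(Y')$. This contradicts the claim. \qed

\medskip
Two questions about links with at least three components are left open. In the example, the Floer complexes of two proper sublinks already differ. We do not know whether the complex of an alternating link is determined by its Alexander polynomial, its signature, and the Floer complexes of all its proper sublinks. The obstruction to our argument is that Lemma~\ref{lem:vanish}(2) can fail when a sublink is split or thick. This happens for the Borromean rings, whose complex was recently computed in \cite{HSZ}. Also, the first part of Theorem~\ref{tm:3} determines the Floer homology of large surgeries, but we have not extended Theorem~\ref{thrm:surgery} to the other framings.

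\begin{thebibliography}{MO2}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Algebraic vector bundles on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[Cav]{Cav} A. Cavallo, \emph{Locally equivalent Floer complexes and unoriented link cobordisms}, arXiv:1911.03659.

\bibitem[CZZ]{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{The link surgery modules of 2-component L-space links}, arXiv:2601.00253.

\bibitem[GL]{GL} C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[HSZ]{HSZ} K. Hendricks, M. Stoffregen and I. Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem[Li1]{Liu1} Y. Liu, \emph{Heegaard Floer homology of surgeries on two-bridge links}, arXiv:1402.5727.

\bibitem[Li2]{Liu2} Y. Liu, \emph{L-space surgeries on links}, arXiv:1409.0075.

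\bibitem[MO1]{MO1} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 60--81.

\bibitem[MO2]{MO2} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[Mur]{Mur} K. Murasugi, \emph{On the signature of links}, Topology \textbf{9} (1970), 283--298.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology, genus bounds, and mutation}, Topology Appl. \textbf{141} (2004), 59--85.

\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008), 615--692.

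\bibitem[Pet]{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, arXiv:0911.2679.

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Floer homology of surgeries on two-bridge knots}, Algebr. Geom. Topol. \textbf{2} (2002), 757--789.

\bibitem[SZ]{SZ} D. Santoro and H. Zhou, \emph{On L-space surgeries on two-bridge links}, arXiv:2606.27145.

\bibitem[Wel]{Wel} T. Wells, \emph{L-space knots in $\mathfrak{sl}_n$-like knot Floer homology}, arXiv:2610.38927.

\bibitem[Ze1]{Zem1} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem[Ze2]{Zem2} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\bibitem[Zib]{Zib} C. Zibrowius, \emph{Kauffman states and Heegaard diagrams for tangles}, arXiv:1601.04915.

\end{thebibliography}

\end{document}
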